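\documentclass[aps,prd,amsmath,amssymb,onecolumn,nofootinbib,notitlepage,11pt]{revtex4-1}
\usepackage[hidelinks]{hyperref}

\newcommand{\KB}{\overline{\cal K}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{\texorpdfstring{$10^{80}$}{1e80} Standard Models from F-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We construct more than $10^{80}$ F-theory compactifications whose 7-brane gauge group and chiral spectrum are exactly those of the Standard Model, with unified gauge couplings.
The largest previous ensemble of this kind has an estimated ${\cal O}(10^{15})$ members.
Our bases are non-toric weak Fano threefolds, obtained by 138 blow-ups along ten curves in an anti-canonical K3 surface, performed in varying order.
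We prove that no two of them can be deformed into each other through weak Fano threefolds, and that the three-family flux obeys the full quantization condition.
\end{abstract}

\maketitle

\section{Introduction and Summary}
\label{sec:intro}

If string theory describes nature, then its compactifications must include some with the gauge group and the three chiral families of the Standard Model.
How many there are is a basic question about the string landscape.
F-theory \cite{Vafa} makes it a question of geometry, since a compactification is specified by an elliptic Calabi--Yau fourfold $\pi:Y_4\to B_3$ and a flux $G_4$; see \cite{Weigand} for a review.

In this paper we construct
\begin{align}\label{eq:main}
N_{\rm SM}>1.4\times10^{80}
\end{align}
smooth projective threefolds $B_3$, each with a smooth flat elliptic Calabi--Yau fourfold $Y_4$ and a flux $G_4$, such that:
\begin{itemize}
\item[(i)] The 7-brane gauge group is $[SU(3)\times SU(2)\times U(1)]/\bbZ_6$, with no hidden factor. Hypercharge is massless, and the couplings unify at the compactification scale.
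\item[(ii)] The chiral spectrum consists of exactly three Standard Model families.
\item[(iii)] The class $G_4+\frac12c_2(Y_4)$ is integral, and the tadpole is cancelled by 12 D3-branes.
\item[(iv)] The bases are weak Fano, meaning that the anti-canonical class $\KB$ is nef and big. No two are connected by a chain of smooth families of weak Fano threefolds. In particular, no two are isomorphic.
\end{itemize}

The closest earlier work is that of Cveti\v{c}, Halverson, Lin, Liu and Tian \cite{Quadrillion}.
Starting from the fibration of \cite{Klevers,ThreeFamily}, they reduced the consistency checks on a three-family flux to a condition on the number $\KB^3$.
Using the methods of \cite{HalversonTian} and random sampling, they estimated that between $7.6\times10^{13}$ and $1.6\times10^{16}$ triangulations of reflexive polytopes give toric bases meeting this condition.
They also suggested that non-toric bases would give more.
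We use their fibration and their flux.
Our contribution is the new bases, their enumeration and the proof of (iv).
The lower bound \eqref{eq:main} exceeds their upper estimate by more than 63 orders of magnitude.
We also verify flux quantization in full, where \cite{Quadrillion} tested necessary conditions.

Later work has studied vector-like matter in the toric ensemble \cite{RootBundles}, more general tunings of the gauge group and their fluxes \cite{RTT,JTT}, and flux breaking of $E_7$ \cite{LiTaylor}.
To our knowledge it has not produced a larger explicit ensemble with the exact chiral spectrum.
Far larger sets of F-theory bases are known \cite{HLS,Wang,TWY}, but they typically carry many non-Higgsable gauge factors, and three-family Standard Models have not been counted on them.
For the heterotic string, the figures $10^{23}$ and $10^{723}$ of \cite{CHL} are extrapolations from manifolds with few K\"ahler moduli.

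Our method is to blow up curves lying in a smooth anti-canonical K3 surface.
This operation is familiar from building blocks for $G_2$ manifolds \cite{Kovalev,CHNP} and from weak Fano threefolds of low Picard number \cite{BlancLamy}.
It changes the normal bundle of the K3 surface in a way that is independent of the order of the blow-ups.
That bundle alone decides whether the base supports our Standard Model, whereas the base itself depends on the order.
We arrange for ten curves to be blown up with large multiplicities, so that there are very many orders.

In section \ref{sec:fibration} we give a condition on $B_3$ that implies (i)--(iii).
In section \ref{sec:counting} we construct and count bases that satisfy it, and in section \ref{sec:discussion} we discuss what remains open.
Appendix \ref{app:fibration} contains the computations on the fourfold, and appendix \ref{app:distinct} proves (iv).

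\section{Exactly Quantized Fluxes with Three Families}
\label{sec:fibration}

Call a smooth projective threefold $B_3$ \emph{admissible} if its integral cohomology is torsion-free and
\begin{align}\label{eq:admissible}
|\KB|\ \text{is base-point free},\qquad \KB^3=6 .
\end{align}
Kawamata--Viehweg vanishing and Riemann--Roch then give $\Pic(B_3)=H^2(B_3,\bbZ)$, $\KB\cdot c_2(B_3)=24$ and $h^0(\KB)=\frac12\KB^3+3=6$.

Let $F$ be the smooth toric surface $\bbP_{F_{11}}$ of \cite{Klevers}.
Its toric divisors, which we denote by their coordinates, form a cycle with the following self-intersections:
\begin{align}\label{eq:cycle}
\begin{array}{ccccccc}
w&e_1&e_4&u&e_2&e_3&v\\ \hline
0&-2&-1&-2&-2&-1&-1
\end{array}
\end{align}
Write $h=c_1(F)$, and $p$ for the class of a point, so that $h^2=5p$ and $c_2(F)=7p$.
The system $|h|$ is base-point free and is spanned by the six monomials in
\begin{align}\label{eq:P}
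\begin{split}
P={}&s_1e_1^2e_2^2e_3e_4^4u^3+s_2e_1e_2^2e_3^2e_4^2u^2v+s_3e_2^2e_3^3uv^2\\
&+s_5e_1^2e_2e_4^3u^2w+s_6e_1e_2e_3e_4uvw+s_9e_1vw^2 .
\end{split}
\end{align}
We take general $s_i\in H^0(B_3,\KB)$ and set $Y_4=\{P=0\}\subset B_3\times F$, as in \cite{Quadrillion,RootBundles}.
This is a general member of the base-point free anti-canonical system $|\KB+h|$, so it is a smooth Calabi--Yau fourfold.
It is flat over $B_3$ because the $s_i$ have no common zero.
Here and below we suppress pullbacks and restrictions.

The fibration has $SU(3)$ over $\{s_9=0\}$, $SU(2)$ over $\{s_3=0\}$, and a single $U(1)$ with height pairing $\frac56\KB$ (appendix \ref{app:fibration}).
Both gauge divisors have class $\KB$, so in the normalization of \cite{Quadrillion}
\begin{align}\label{eq:unification}
g_3^2=g_2^2=\tfrac53\,g_Y^2=\frac{2}{{\rm vol}(\KB)} .
\end{align}

Up to sign conventions, the flux of \cite{Quadrillion} at $\KB^3=6$ can be written as
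\begin{align}\label{eq:flux}
G_4=-\tfrac12\,\Gamma,\qquad \Gamma=h^2-\KB h+\KB^2 .
\end{align}
The advantage of this form is that, since $h^3=0$,
\begin{align}\label{eq:identity}
[Y_4]\cdot\Gamma=(\KB+h)\,\Gamma=\KB^3\qquad\text{on }B_3\times F .
\end{align}
For any divisor $\eta$ of $B_3$ we have $\KB^3\eta=0$.
Hence $\int_{Y_4}G_4\,\eta\,D=0$ for every divisor $D$ of $B_3\times F$.
Taking $D$ to be a base divisor, the zero section or a Cartan divisor shows that the flux preserves Lorentz and non-abelian gauge symmetry.
Taking $D$ to be the Shioda divisor shows that hypercharge is massless and has vanishing D-term.

Next consider the quantization condition \cite{Witten}.
Adjunction gives $c_2(Y_4)=c_2(B_3)+\KB h+7p$, and therefore
\begin{align}\label{eq:quantization}
G_4+\tfrac12c_2(Y_4)=p+\KB h+\tfrac12\big(c_2(B_3)-\KB^2\big).
\end{align}
The class $c_2(B_3)-\KB^2$ is even \cite{CS}; we recall why in appendix \ref{app:fibration}.
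Thus \eqref{eq:quantization} is the restriction of an integral class on $B_3\times F$.
It has integer periods on all four-cycles of $Y_4$, algebraic or not.\footnote{Fluxes given by integral vertical classes shifted by $c_2/2$ were studied systematically for this family of models in \cite{JTT}.}

In appendix \ref{app:fibration} we find $\chi(Y_4)=378$, and chiral index $3$ for each of
\begin{align}\label{eq:reps}
({\bf3},{\bf2})_{\frac16},\quad(\overline{\bf3},{\bf1})_{-\frac23},\quad({\bf1},{\bf1})_1,\quad({\bf1},{\bf2})_{-\frac12},\quad(\overline{\bf3},{\bf1})_{\frac13} .
\end{align}
By \eqref{eq:identity}, $\int_{Y_4}\Gamma^2=5\KB^3=30$.
The D3-tadpole \cite{SVW} is then
\begin{align}
n_{\rm D3}=\frac{\chi(Y_4)}{24}-\frac12\int_{Y_4}G_4^2=\frac{63}{4}-\frac{15}{4}=12 .
\end{align}
So every admissible base gives a compactification with properties (i)--(iii).

\section{Constructing and Counting Non-Toric Bases}
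\label{sec:counting}

\subsection{The toric starting point}

Let $\Delta$ be the simplex with vertices $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(-6,-14,-21)$, whose face fan defines $\bbP(1,6,14,21)$.
For a lattice point $\nu=(\nu_1,\nu_2,\nu_3)$ put
\begin{align}\label{eq:coords}
\mu=1-\nu_1-\nu_2-\nu_3,\qquad i=\mu+7\nu_1,\quad j=\mu+3\nu_2,\quad l=\mu+2\nu_3 .
\end{align}
Then $\Delta=\{\mu,i,j,l\ge0\}$, so $\Delta$ is reflexive.
The map $\nu\mapsto(i,j,l)$ has determinant one, and
\begin{align}
\mu=42-6i-14j-21l .
\end{align}
We use $(i,j,l)$ as coordinates, in which the interior point is $(1,1,1)$.
There are 23 lattice points on $\partial\Delta$.
Three are the vertices with $\mu=0$.
Of the twenty with $\mu>0$, ten lie on the coordinate axes and ten are interior to facets.

Each fine regular star triangulation (FRST) of $\Delta$ defines a smooth projective toric threefold $V$ with base-point free anti-canonical system \cite{Batyrev}.
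The facet $\mu=0$ gives a chart $\bbC^3\subset V$.
We call its complement the \emph{boundary}.
The boundary consists of the twenty toric divisors $D_\nu$ with $\mu(\nu)>0$.
They form a basis of $\Pic(V)$, in which
\begin{align}\label{eq:KV}
\KB_V=\sum_\nu\mu(\nu)\,D_\nu .
\end{align}

Let $\Sigma\in|\KB_V|$ be general, so that $\Sigma$ is a smooth K3 surface.
The Newton polytope of its equation on a toric stratum is the corresponding dual face of the polar polytope \cite{Batyrev}.
The face dual to the vertex $i=j=l=0$ is the triangle with vertices $(6,-1,-1)$, $(-1,2,-1)$, $(-1,-1,1)$.
This triangle is unimodular, and its three primitive edges are dual to the three axes.
Hence $\Sigma$ cuts each of the ten boundary divisors on the axes transversally in a smooth rational curve.
Two such curves meet precisely when their lattice points are neighbors on an axis, and then transversally in one point.
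The other ten boundary divisors are disjoint from $\Sigma$.

We obtain a tree of $(-2)$-curves
\begin{align}\label{eq:tree}
\begin{array}{ccccccccccccccccc}
C_1&-&C_2&-&C_3&-&C_4&-&C_5&-&C_6&-&C_7&-&C_8&-&C_9\\
&&&&&&&&&&&&|&&&&\\
&&&&&&&&&&&&C_{10}&&&&
\end{array}
\end{align}
where $C_1,\dots,C_7$ correspond to $i=6,\dots,0$, the curves $C_8,C_9$ to $j=1,2$, and $C_{10}$ to $l=1$.
By \eqref{eq:KV}, $\KB_V|_\Sigma=\sum_a\mu_aC_a$.
We split the coefficients as $\mu_a=m_a+r_a$:
\begin{align}\label{eq:table}
\begin{array}{c|cccccccccc}
a&1&2&3&4&5&6&7&8&9&10\\ \hline
\mu_a&6&12&18&24&30&36&42&28&14&21\\
m_a&2&4&6&9&12&15&18&12&6&9\\
r_a&4&8&12&15&18&21&24&16&8&12
\end{array}
\end{align}
The divisor $M=\sum_am_aC_a$ satisfies
\begin{align}\label{eq:M}
M\cdot C_a=\delta_{a,3},\qquad M^2=m_3=6 ,
\end{align}
so it is nef and big.
If a nef and big divisor on a K3 surface has base points, then it has intersection number one with some smooth elliptic curve \cite{SD}.
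Such a curve is nef, and all $m_a\ge2$, so its intersection with $M$ cannot be one.
Therefore $|M|$ is base-point free.

\subsection{Bases from words}
\label{sec:words}

Let $W$ be a word in the letters $1,\dots,10$.
Starting from $V$, read $W$ from left to right.
At each letter $a$, blow up the curve $C_a$ in the current strict transform of $\Sigma$.
Call the result $B(V,W)$.
It is smooth and projective with torsion-free cohomology, because all centers are smooth rational curves.
It still contains the chart $\bbC^3$, whose complement we again call the boundary.
If $a$ occurs $n_a$ times in $W$, then:
\begin{itemize}
\item[(B1)] The strict transform of $\Sigma$ is anti-canonical and isomorphic to $\Sigma$, and $\KB|_\Sigma=\sum_a(\mu_a-n_a)C_a$.
\item[(B2)] The boundary components are smooth rational surfaces and form a basis of $\Pic=H^2(\,\cdot\,,\bbZ)$. For each $a$ one of them, $T_a$, cuts $\Sigma$ transversally in $C_a$. All others are disjoint from $\Sigma$.
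\item[(B3)] If $n_a>0$, then $K_{T_a}^2=8-q_a$. Here $q_a$ counts the letters after the last $a$ in $W$ that are adjacent to $a$ in \eqref{eq:tree}.
\end{itemize}

These follow by induction on the length of $W$.
Let $\rho$ be the blow-up along $C_a$, with exceptional divisor $E$.
Since $C_a$ is a divisor in the smooth surface $\Sigma$, the strict transform $\rho^*\Sigma-E$ is isomorphic to $\Sigma$, and $E$ cuts it in $C_a$.
The new anti-canonical class is $\rho^*\KB-E$, which proves (B1).
The strict transform of the old $T_a$ is isomorphic to it and is disjoint from the new $\Sigma$.
The new $T_a$ is $E$, a $\bbP^1$-bundle over $C_a$ with $K_E^2=8$.
If $b$ is adjacent to $a$, then $T_b$ meets $C_a$ transversally in one point and is blown up there.
Its strict transform is $\rho^*T_b$, which still cuts out $C_b$.
No other boundary component meets $C_a$.
This proves (B2) and (B3).

Call $W$ \emph{complete} if $n_a=r_a$ for all $a$, so that it has $138$ letters.
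For $B_3=B(V,W)$ with $W$ complete, (B1) gives $\KB|_\Sigma=M$.
Hence $\KB^3=M^2=6$, and there is an exact sequence
\begin{align}
0\to\cO_{B_3}\to\cO_{B_3}(\KB)\to\cO_\Sigma(M)\to0 .
\end{align}
As $B_3$ is rational, $H^1(\cO_{B_3})=0$ and every section of $M$ extends to $B_3$.
A base point of $|\KB|$ would lie on $\Sigma$ and be a base point of $|M|$, so there is none.
We conclude that \emph{$B(V,W)$ is admissible for every FRST and every complete word.}

These bases have $h^{1,1}=20+138=158$.
They are not toric, since three-dimensional reflexive polytopes have at most 39 lattice points \cite{KS} and give $h^{1,1}\le35$.

\subsection{The number of bases}

If $a$ and $b$ are distinct and not adjacent, then $C_a$ and $C_b$ are disjoint and their blow-ups commute.
Write $W\sim W'$ if two words differ by a sequence of exchanges of such letters in consecutive positions.
These are the partially commutative words of \cite{CF}.
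Equivalent words give the same threefold with the same boundary.
In appendix \ref{app:distinct} we prove that there are no other identifications:
\begin{quote}
\emph{Let $W$ and $W'$ be complete. If $B(V,W)$ and $B(V',W')$ are connected by a chain of smooth families of weak Fano threefolds, then $V$ and $V'$ come from the same FRST, and $W\sim W'$.}
\end{quote}
The number of bases satisfying (iv) is therefore $N_{\rm SM}=N_{\rm words}\,N_{\rm FRST}(\Delta)$, where $N_{\rm words}$ counts equivalence classes of complete words.

For an edge $ab$ of \eqref{eq:tree}, delete from $W$ all letters except $a$ and $b$.
The result is one of $\binom{r_a+r_b}{r_a}$ shuffles, and it depends only on the class of $W$.
Every choice of shuffles on the nine edges occurs.
Indeed, each node $b>1$ has exactly one neighbor $a<b$.
We can thus insert the letters $b=2,\dots,10$ in turn, placing them among the letters $a$ as prescribed.
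This gives
\begin{align}\label{eq:words}
N_{\rm words}\ge{}&\binom{12}{4}\binom{20}{8}\binom{27}{12}\binom{33}{15}\binom{39}{18}\binom{45}{21}\binom{40}{16}\binom{24}{8}\binom{36}{12}\notag\\
={}&495\cdot125970\cdot17383860\cdot1037158320\cdot62359143990\notag\\
&\cdot3773655750150\cdot62852101650\cdot735471\cdot1251677700\notag\\
>{}&1.53\times10^{73}.
\end{align}

To bound $N_{\rm FRST}(\Delta)$ we attach strips of width one, following \cite{KZ,MOS}.
The facet $l=0$ is the lattice triangle with vertices $(0,0)$, $(7,0)$, $(0,3)$.
It has exactly $19594$ fine regular triangulations \cite[Table 1]{MOS}.
Choose one, together with generic heights that induce it.
These heights have seven strictly increasing slopes along the $i$-axis, and three along the $j$-axis.

The remaining lattice points of $\partial\Delta$ are the row $(i,0,1)$ with $0\le i\le3$, the point $(0,1,1)$ and the apex $(0,0,2)$.
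Give the row heights with three increasing slopes, interlaced with the seven slopes of the $i$-axis in any of $\binom{10}{3}=120$ ways.
Place the slope from $(0,0,1)$ to $(0,1,1)$ in any of four positions among the three slopes of the $j$-axis.
Make these choices generic, and give the apex a very large height.

In each of the facets $j=0$ and $i=0$, the lattice points other than the apex span a trapezoid of width one.
The induced triangles in it appear in order of increasing slope, so different choices give different triangulations.
Every lattice point is a vertex, and the fourth facet is already unimodular.
A sufficiently negative height for the interior point now gives an FRST.
Hence
\begin{align}\label{eq:frst}
N_{\rm FRST}(\Delta)\ge19594\cdot120\cdot4=9405120 .
\end{align}
Multiplying \eqref{eq:words} and \eqref{eq:frst} proves \eqref{eq:main}.\footnote{The number $19594$ is the only input to the bound that comes from a computer enumeration. Without it, use the rows of lengths $7,4,2$ in the facet $l=0$, with heights $\Lambda j^2+\psi_j(i)$ for strictly convex $\psi_j$ and large $\Lambda$. Interlacing slopes gives $\binom{11}{4}\binom{6}{2}=4950$ fine regular triangulations, and hence $N_{\rm SM}>3.6\times10^{79}$.}

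\section{Discussion and Outlook}
\label{sec:discussion}

We have shown that more than $10^{80}$ F-theory compactifications share the gauge group, chiral spectrum and coupling relation of the toric models of \cite{Quadrillion}.
The count involves no sampling, and it uses one flux per base.
We do not claim that it is optimal.

As in \cite{Quadrillion}, the multiplicity comes from different birational models of one geometry.
For a fixed equation of $\Sigma$, the $n$-th exceptional divisor over $C_a$ is determined at the generic point of $C_a$, so all our bases are isomorphic in codimension one.
What changes is the triple intersections of the boundary divisors, and with them the classical K\"ahler potential.
Property (iv) shows that neither a symmetry nor a deformation of complex structure within the weak Fano class identifies two of the bases.
We have not determined whether some of them are diffeomorphic.

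Our results concern the chiral spectrum.
We have not computed the vector-like matter, including the number of Higgs pairs, and we have not addressed proton decay or moduli stabilization.
The last is likely to be demanding.
By the induction in section \ref{sec:words}, the $n$-th exceptional divisor over $C_a$ has coefficient $\mu_a-n>0$ in $\KB$.
So $\KB$ is a positive integer combination of all 158 boundary divisors.
By \eqref{eq:unification}, realistic couplings then force many of these divisors to be small.
Related constraints on the toric models have been studied in \cite{CHLL,CLW}, and it would be useful to extend those analyses to our bases.

The construction can also be varied.
It needs only a smooth rational threefold with an anti-canonical K3 surface whose normal bundle is a base-point free class of square six plus a sum of smooth curves.
Other starting points, and flops that do not come from reordering the blow-ups, may give further Standard Models.

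\appendix

\section{Technical Aspects of the Fibration}
\label{app:fibration}

Throughout this appendix $B_3$ is admissible.

\emph{Gauge group.}
The $s_i$ form a general basis of $H^0(\KB)$ and define a morphism $B_3\to|h|=\bbP^5$.
The fourfold $Y_4$ is the pullback of the universal anti-canonical curve of $F$.
By Kleiman's transversality theorem \cite{Kleiman} for the action of $PGL_6$, this morphism is transverse to each stratum of singular curves in $|h|$.
The singular fibers are therefore those of the generic model analyzed in \cite{Klevers}.
In codimension one, the only reducible fibers are $I_2$ over $\{s_3=0\}$ and split $I_3$ over $\{s_9=0\}$.
Both loci are smooth irreducible K3 surfaces.
The Cartan divisors are $e_1$ for $SU(2)$ and $u,e_2$ for $SU(3)$.
In codimension two one finds the five representations \eqref{eq:reps}.

We must also exclude additional sections.
The theorem of Ravindra and Srinivas \cite[Theorem 1]{RS} applies to a normal projective variety of dimension at least four.
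It states that restriction to a general member of an ample base-point free system is an isomorphism on divisor class groups.
Apply it to the product of the anti-canonical models of $B_3$ and $F$.
It follows that $\Pic(Y_4)$ is generated by classes from $B_3\times F$ and by divisors contracted in that product.
The latter do not dominate $B_3$, since they lie over the exceptional locus of $B_3$ or over $\{s_3s_9=0\}$.
The Picard group of the generic fiber is thus a quotient of $\Pic(F)/\langle e_1,u,e_2\rangle\cong\bbZ^2$, and the Mordell--Weil group is cyclic.

Take $v$ as the zero section.
The section $e_4$ has Shioda divisor
\begin{align}\label{eq:shioda}
\sigma=\sigma_F-\KB,\qquad\sigma_F=e_4-v+\tfrac12e_1+\tfrac13(2u+e_2).
\end{align}
From \eqref{eq:cycle}, $\sigma_F$ is orthogonal to $h,e_1,u,e_2$, and $\sigma_F^2=-\frac56p$.
The height pairing is $-\pi_*(\sigma^2)=\frac56\KB\ne0$.
So the Mordell--Weil group is $\bbZ$, and there is exactly one $U(1)$.
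The fractional coefficients in \eqref{eq:shioda} give the $\bbZ_6$ quotient \cite{CveticLin}.

\emph{Chiral indices.}
A matter surface $\gamma_{\bf R}$ is swept out by a fiber component, of class $c\in\Pic(F)$, over the matter curve $C_{\bf R}$.
Its weight is given by the intersections of $c$ with $e_1,u,e_2$, and its hypercharge is $\sigma_F\cdot c$.
On the product of the normalized curve with $F$, its class is $c$ plus a divisor of some degree $\lambda$ on the curve.
Therefore
\begin{align}\label{eq:chirality}
\chi({\bf R})=\int_{\gamma_{\bf R}}G_4=\tfrac12\Big[(\KB\cdot C_{\bf R})(h\cdot c)-5\lambda\Big].
\end{align}
The data are
\begin{align}
\begin{array}{c|c|c|c|c|c}
{\bf R}&C_{\bf R}&c&\KB\cdot C_{\bf R}&h\cdot c&\lambda\\ \hline
({\bf3},{\bf2})_{1/6}&s_3=s_9=0&e_4&6&1&0\\
(\overline{\bf3},{\bf1})_{-2/3}&s_5=s_9=0&e_3&6&1&0\\
({\bf1},{\bf1})_1&s_1=s_5=0&v&6&1&0\\
({\bf1},{\bf2})_{-1/2}&s_3=s_2s_5^2-s_1s_5s_6+s_1^2s_9=0&w&18&2&6\\
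(\overline{\bf3},{\bf1})_{1/3}&s_9=s_1s_6^2-s_2s_5s_6+s_3s_5^2=0&e_3+v&18&2&6
\end{array}
\end{align}
In the first three rows the listed coordinate divides $P$ along $C_{\bf R}$.
The matter surface is then a product, so $\lambda=0$.

For the last two rows put $\xi=e_2e_3e_4u$, $\zeta_1=e_1e_4^2u$ and $\zeta_2=e_3v$. Then
\begin{align}
P|_{s_3=0}&=e_1^2e_2e_4^3u^2\,(s_1\xi+s_5w)+e_1v\,(s_2\xi^2+s_6\xi w+s_9w^2),\\
P|_{s_9=0}&=e_1e_2e_4uw\,(s_5\zeta_1+s_6\zeta_2)+e_2^2e_3u\,(s_1\zeta_1^2+s_2\zeta_1\zeta_2+s_3\zeta_2^2).
\end{align}
In each case the matter curve is the locus where the linear and quadratic forms have a common root.
That root selects a member of the pencil $[\xi:w]$ or $[\zeta_1:\zeta_2]$, which splits off from the fiber.
A fixed general member of the pencil does so at the common zeros of three anti-canonical sections.
Hence $\lambda=\KB^3=6$.
Formula \eqref{eq:chirality} gives $\chi({\bf R})=3$ in all five rows.

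\emph{Parity.}
For a divisor $D$ on $B_3$, Riemann--Roch reads
\begin{align}
12\big(\chi(\cO(D))-1\big)=2D^3+3\KB D^2+D\big(\KB^2+c_2(B_3)\big).
\end{align}
The number $\KB D^2$ is even, being a self-intersection on a K3 surface.
So $c_2(B_3)\pm\KB^2$ pairs evenly with all of $H^2(B_3,\bbZ)$.
By Poincar\'e duality and the absence of torsion, it is divisible by two.

\emph{Euler number.}
Write $b_n=c_n(B_3)$.
The Chern classes of $B_3\times F$ are
\begin{align}
c_1=\KB+h,\quad c_2=b_2+\KB h+7p,\quad c_3=b_3+b_2h+7\KB p,\quad c_4=b_3h+7b_2p .
\end{align}
Adjunction and $\KB b_2=24$ give
\begin{align}
\chi(Y_4)&=\int_{B_3\times F}\big(c_1c_4-c_1^2c_3+c_1^3c_2\big)\notag\\
&=(5b_3+168)-(5b_3+240+7\KB^3)+(360+22\KB^3)=288+15\KB^3=378 .
\end{align}

\section{Inequivalence of the Bases}
\label{app:distinct}

We first characterize the boundary divisors intrinsically.
We then show that their classes are deformation invariants, and finally recover the word and the triangulation from their intersection numbers.

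\emph{Step 1: the boundary is intrinsic.}
Let $B_3=B(V,W)$ with $W$ complete, and define $\deg D=\KB^2D$.
This is non-negative on effective divisors.
By (B2) and \eqref{eq:M}, $T_3$ has degree one and every other boundary component has degree zero.
We claim that every other prime divisor has degree at least two.

Let $\varphi:B_3\to X$ be the birational morphism to the anti-canonical model.
The variety $X$ is normal, $\KB=\varphi^*A$ for an ample Cartier divisor $A$, and $\varphi$ contracts the prime divisors of degree zero.
In the boundary basis, the coefficient of $T_3$ in $\KB$ is $\deg\KB=6$.
So $A$ is linearly equivalent to $6\varphi_*T_3$.

A prime divisor $D$ outside the boundary meets $\bbC^3$ in the zero set of a non-constant irreducible polynomial $g$. Thus
\begin{align}
{\rm div}(g)=D-nT_3+(\text{a combination of boundary components of degree zero}),
\end{align}
and taking degrees gives $n=\deg D$.
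If $n\le1$, then $1,g,\dots,g^6$ are seven independent elements of $H^0(X,6\varphi_*T_3)\cong H^0(B_3,\KB)$.
This contradicts $h^0(\KB)=6$ and proves the claim.

Every effective class of degree at most one is therefore a non-negative combination of boundary classes.
These classes are linearly independent.
Hence they are exactly the non-zero effective classes of degree at most one that are not a sum of two such classes.

\emph{Step 2: deformation invariance.}
We use three results.
The Kuranishi space of a weak Fano manifold is smooth \cite[Theorem 1.1]{Sano}.
The Kuranishi family is complete at all points near the origin \cite{Kuranishi}.
A compact submanifold $D$ with $H^1(D,N_D)=0$, where $N_D$ is its normal bundle, extends to every sufficiently small deformation of the ambient manifold \cite{Kodaira}.

For any smooth weak Fano threefold $B$, call a class in $H^2(B,\bbZ)$ \emph{persistent} if it is effective on $B$ and on all sufficiently small deformations of $B$.
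Consider the Kuranishi family over a small ball $U$.
Since $H^1(\cO)=H^2(\cO)=0$ on the fibers, each integral class extends to a line bundle on the total space.
By semicontinuity, the locus where the class is effective is a closed analytic subset of $U$.
If this locus contains a non-empty open set, it is all of $U$.
So all fibers over $U$ have the same persistent classes.
It follows that parallel transport in any smooth family of weak Fano threefolds preserves the set of persistent classes.

Now let $D$ be a boundary component of $B(V,W)$.
Adjunction gives $N_D=K_D+\Sigma|_D$, so $H^1(N_D)$ is dual to $H^1(\cO_D(-\Sigma|_D))$.
This group vanishes, because $D$ is rational and $\Sigma|_D$ is either empty or a smooth connected curve.
So every boundary class is persistent.
For complete $W$, the persistent classes of degree at most one are thus the same as the effective ones.

Suppose that $B(V,W)$ and $B(V',W')$, with $W,W'$ complete, are connected by a chain of families.
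By Step 1, parallel transport gives an isomorphism
\begin{align}\label{eq:theta}
\theta:H^2(B(V,W),\bbZ)\to H^2(B(V',W'),\bbZ)
\end{align}
that preserves triple intersections, the class $\KB$, and the set of boundary classes.

\emph{Step 3: recovering the word.}
Let $W,W'$ now be any two words with the same letter multiplicities, and let $\theta$ be an isomorphism \eqref{eq:theta} with these three properties.
We show by induction on the length that $W\sim W'$ and that the triangulations agree.

By (B2), the $T_a$ are exactly the boundary classes $D$ with $\KB D^2\neq0$, and $\KB T_aT_b=C_a\cdot C_b$.
Hence $\theta$ induces an automorphism of the tree \eqref{eq:tree}.
Its three arms have different lengths, so $\theta(T_a)=T_a'$ for all $a$.

Suppose $W=W_0\,a$.
The number $K_{T_a}^2=(T_a-\KB)^2T_a$ equals $8$ and is preserved by $\theta$.
By (B3), no letter adjacent to $a$ follows the last $a$ in $W'$.
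After replacing $W'$ by an equivalent word, we may assume $W'=W_0'\,a$.

Let $\rho$ be the last blow-up, and choose a neighbor $b$ of $a$.
The intersection $\ell=T_a\cdot T_b$ is a fiber of $T_a\to C_a$, so $T_a\cdot\ell=-1$.
Consequently
\begin{align}
\rho^*\rho_*D=D+(D\cdot T_a\cdot T_b)\,T_a ,
\end{align}
and the same holds on the primed side.
So $\theta$ intertwines these projections and induces an isomorphism $H^2(B(V,W_0),\bbZ)\to H^2(B(V',W_0'),\bbZ)$.
Pullback preserves triple intersections.
Pushforward takes $\KB$ to $\KB$, and takes the boundary classes other than $T_a$ bijectively to the boundary classes.
The induced map therefore has the same three properties, and the induction proceeds.

\emph{Step 4: recovering the triangulation.}
It remains to treat empty words.
Then $\theta$ permutes the twenty classes $D_\nu$ and preserves their coefficients $\mu(\nu)$ in \eqref{eq:KV}.
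These points have $0\le i\le6$, $0\le j\le2$ and $0\le l\le1$.
By \eqref{eq:coords}, the numbers $i,j,l$ are the residues of $\mu$ modulo $7,3,2$.
So $\mu$ determines $\nu$, and $\theta(D_\nu)=D'_\nu$.

The other three toric divisors are the same linear combinations of these twenty on $V$ and on $V'$, so $\theta$ matches them too.
Three distinct toric divisors have non-zero intersection number exactly when their lattice points span a triangle of the triangulation of $\partial\Delta$.
The two FRSTs therefore coincide, which completes the proof of (iv).

\end{document}
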